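\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\divg}{\operatorname{div}}\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\HH}{\mathcal H}\newcommand{\Ac}{\mathcal A}\newcommand{\Gc}{\mathcal G}\newcommand{\Oc}{\mathcal O}
\newcommand{\Gh}{G_{\mathbf h}}\newcommand{\Ph}{P_{\mathbf h}}\newcommand{\bh}{b_{\mathbf h}}
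\newcommand{\uh}{u_{\mathbf h}}\newcommand{\Hh}{H_{\mathbf h}}\newcommand{\Kh}{K_{\mathbf h}}
\newcommand{\Gp}{G_{\mathbf p}}\newcommand{\Pp}{P_{\mathbf p}}\newcommand{\bp}{b_{\mathbf p}}
\newcommand{\Wp}{W_{\mathbf p}}\newcommand{\qp}{q_{\mathbf p}}\newcommand{\upp}{u_{\mathbf p}}
\newcommand{\ulow}{u_{\mathrm{low}}}\newcommand{\loc}{\mathrm{loc}}\newcommand{\ul}{\mathrm{ul}}
\newcommand{\stepp}{\noindent$\bullet$\quad}

\begin{document}

\title[Sharp diffusion phenomenon for the damped wave equation]{Sharp diffusion phenomenon for the damped wave equation in asymptotically periodic and non-periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped wave equation on $\R^d$ under the geometric control condition. With no structural assumption on the coefficients, we prove Gaussian bounds for the wave. We then give a necessary and sufficient condition for the wave to approach, at a prescribed rate, a solution of a heat equation with constant coefficients. As a consequence, the comparison theorem of Joly and Royer for periodic media extends, for the whole range of weights, to perturbations of size $O(|x|^{-\rho})$ for any $\rho>0$. The gain in time is $t^{-1/2}$ if $\rho>1$, $t^{-1/2}\ln t$ if $\rho=1$ and $t^{-\rho/2}$ if $\rho<1$. These three rates are optimal.
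\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A wave on $\R^d$, $d\geq1$, which is damped up to infinity is expected to diffuse. Joly and Royer \cite{JR} proved a precise form of this statement in a periodic medium, and a partial extension to asymptotically periodic media. In this paper we characterize the media in which such a comparison holds with a given rate. We deduce its optimal form in the asymptotically periodic case.

\subsection{The equation and the damping condition}

We study the problem
\begin{equation}\label{wave}
\begin{cases}
w(x)\partial_t^2u+b(x)\partial_tu+Pu=0&\text{on }\R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=U_0=(u_0,u_1)\in\HH:=H^1(\R^d)\times L^2(\R^d),
\end{cases}
\end{equation}
where $P=-\divg G(x)\nabla$ and $b=wa$. The following assumptions are in force in the whole paper. The real symmetric matrix $G$ and the function $w$ are uniformly positive, smooth, and bounded together with their derivatives. The absorption index $a\geq0$ is bounded and uniformly continuous. Finally, there exist $T_0,\alpha_0>0$ such that every Hamiltonian trajectory $(x(t),\xi(t))$ of energy $1$ for the symbol $w(x)^{-1}G(x)\xi\cdot\xi$ satisfies
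\begin{equation}\label{GCC}
\int_0^{T_0}a(x(t))\,dt\geq\alpha_0 .
\end{equation}
These are the assumptions of \cite{JR} with asymptotic periodicity removed. In particular $a$ may vanish on large sets. We put
\[
f_0=bu_0+wu_1 .
\]
We write $\jp x=(1+|x|^2)^{1/2}$, and we denote by $L^{2,\delta}$ and $\HH^\delta$ the spaces $L^2$ and $\HH$ for the measure $\jp x^{2\delta}dx$. For a map $X=(X_1,\dots,X_d)$, the matrix $\nabla X$ has columns $\nabla X_j$. The divergence of a matrix is taken column by column, and repeated indices are summed.

\subsection{The periodic setting and earlier results}

Given a constant positive symmetric matrix $\Gh$ and a constant $\bh>0$, we set $\Ph=-\divg\Gh\nabla$ and we denote by $\uh$ the solution of
\begin{equation}\label{heat}
\bh\partial_t\uh+\Ph\uh=0,\qquad \uh|_{t=0}=f_0/\bh .
\end{equation}
For $\Z^d$-periodic coefficients $\Gp$ and $\bp$, the relevant constants come from homogenization. Let $\Pp=-\divg\Gp\nabla$ and let $Y:\R^d\to\R^d$ be such that $\Pp Y_j=0$ and $Y(x)-x$ is periodic. Then one takes
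\begin{equation}\label{per-hom}
\Wp=\nabla Y,\qquad \Gh=\int_{[0,1]^d}\Gp\Wp=\int_{[0,1]^d}\Wp^{\intercal}\Gp\Wp,\qquad \bh=\int_{[0,1]^d}\bp .
\end{equation}
The main result of \cite{JR} (Theorem 1.3 there) concerns exactly periodic $G$, $w$ and $a$. It states that for $s_1,s_2\in[0,\frac d2]$, $\kappa>1$ and $t\geq1$ the three functions
\begin{equation}\label{three}
u-\uh,\qquad t\,\partial_t(u-\uh),\qquad \sqrt t\,(\nabla u-W\nabla\uh),
\end{equation}
with $W=\Wp$, are bounded in $L^{2,-\kappa s_1}$ by $Ct^{-\frac12}t^{-\frac{s_1+s_2}2}\nr{U_0}_{\HH^{\kappa s_2}}$. The factor $t^{-1/2}$ is the gain with respect to the decay of $\uh$. If $G$ is perturbed by $O(\jp x^{-\rho_G})$ and $w,a$ by $O(\jp x^{-\rho_a})$, then Theorem 1.4 of \cite{JR} compares $u$ with the periodic wave, with a gain $t^{-\eta/2}$, under the restriction
\begin{equation}\label{JR-range}
\max(s_1,s_2)+\eta<\min\Big(\frac d2,\rho_G,\rho_a+1\Big)
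\end{equation}
(see also Remark \ref{rem-JR}). So the gain deteriorates as the weights increase. The value $s_j=\frac d2$, which corresponds to the local energy or to localized data, is excluded even for a compactly supported perturbation.

The diffusion phenomenon has a long history. We refer to \cite{Mat,Nis03} for constant coefficients, to \cite{OZP} for a periodic metric with constant damping, and to \cite{MR} for an asymptotically constant damping. Abstract results can be found in \cite{RTY,Nis16,KLT}. Unbounded dampings and systems have been considered recently in \cite{AGRS} and \cite{AKR}. Without periodicity, the closest work is that of Nishiyama \cite[Section 7]{Nis16}, who obtained a parabolic profile for a variable damping on $\R^d$ under the geometric control condition.

\subsection{Energy decay in a general medium}

Our estimates are localized at the unit scale, both for the solution and for the data. For a ball $B$ we denote by $\nr\cdot_{p,B}$ the norm of $L^p(B,dx/|B|)$. For $x\in\R^d$ we set
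\[
[f]_x=\nr f_{L^2(B(x,1))},\qquad [U_0]_x=[u_0]_x+[\nabla u_0]_x+[u_1]_x .
\]
Given $c>0$, we define for $t\geq 1$
\[
g_t(x)=t^{-\frac d2}\exp\Big(-\frac{c|x|^2}{t+|x|}\Big),\qquad \Gc_tU_0(x)=\int_{\R^d}g_t(x-y)[U_0]_y\,dy .
\]
The function $g_t$ is of Gaussian size in the region $|x|\lesssim t$ reached by the wave. A bound by $\Gc_tU_0$ contains all the weighted estimates. Indeed, if
\begin{equation}\label{delta}
\delta_1,\delta_2\in[0,+\infty)\setminus\{\tfrac d2\}\quad\text{and}\quad s_j=\min(\delta_j,\tfrac d2),
\end{equation}
then by Lemma \ref{lem-weights} below we have
\begin{equation}\label{weights}
\nr{\Gc_tU_0}_{L^{2,-\delta_1}}\leq Ct^{-\frac{s_1+s_2}2}\nr{U_0}_{\HH^{\delta_2}} .
\end{equation}

We first compare $u$ with the diffusion in the same medium. Let
\begin{equation}\label{def-v}
v(t)=\frac1{2i\pi}\int_{\Gamma_\infty}e^{t\la}(P+\la b)^{-1}f_0\,d\la,
\end{equation}
where $\Gamma_\infty$ is the boundary, oriented upwards, of $\{|\la|\geq r,\ |\arg\la|\leq\frac{3\pi}4\}$ for any $r>0$. This function solves $b\partial_tv+Pv=0$ for $t>0$. When $\inf a>0$, it is the usual solution with initial value $u_0+u_1/a$.

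\begin{theorem}[Gaussian bounds in a general medium]\label{th-general}
There exist $C,c>0$ such that for $U_0\in\HH$, $t\geq1$ and $x\in\R^d$ we have
\[
[u(t)]_x+t\,[\partial_tu(t)]_x+\sqrt t\,\nr{\nabla u(t)}_{2,B(x,\sqrt t)}\leq C\,\Gc_tU_0(x).
\]
The same estimate holds for $u-v$, with $Ct^{-1}\Gc_tU_0(x)$ on the right-hand side.
\end{theorem}

With \eqref{weights}, we see that the decay rates of \cite[Theorem 1.1]{JR} for $u$, for $\partial_tu$ and for the global energy do not depend on periodicity. This is an analog for damped waves of the upper bound of Aronson \cite{Aro}. The local decay of $\nabla u$, on the other hand, does depend on the medium: the ball $B(x,\sqrt t)$ cannot be replaced by $B(x,1)$ in general (Remark \ref{rem-gradient}).

\subsection{Comparison with a heat equation with constant coefficients}

We call \emph{rate} a non-increasing function $\e:[1,+\infty)\to(0,1]$ such that $\e(1)=1$, the function
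\[
\mu(r):=r\e(r)
\]
is non-decreasing, and $\e(sr)\leq Cs^{-\eta}\e(r)$ for some $C,\eta>0$ and all $r,s\geq1$. The basic examples are $\e(r)=r^{-\eta}$ with $\eta\in(0,1]$. Our main result says that it is enough to test the medium on polynomials of degree two.

\begin{theorem}[Characterization of the diffusion phenomenon]\label{th-char}
Let $\e$ be a rate, let $\Gh$ and $\bh$ be as in \eqref{heat}, and let $W\in L^\infty(\R^d;\R^{d\times d})$. The following assertions are equivalent.
\begin{enumerate}[\rm(i)]
\item There exist $C,c>0$ such that for $U_0\in\HH$, $t\geq1$ and $x\in\R^d$ we have
\begin{equation}\label{comparison}
[u-\uh]_x+t\,[\partial_t(u-\uh)]_x+\sqrt t\,[\nabla u-W\nabla\uh]_x\leq C\,\e(\sqrt t)\,\Gc_tU_0(x).
\end{equation}
\item There exists $C>0$ such that for all $r\geq1$ we have
\begin{equation}\label{H1}
\big\|e^{r^2\Delta}b-\bh\big\|_{L^\infty}\leq C\e(r),
\end{equation}
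and for every ball $B$ of radius $r$ and every real polynomial $q$ of degree at most $2$ with $|q|\leq1$ on $B$, there is $\tilde q\in H^1_\loc(\R^d)$ such that
\begin{equation}\label{H2}
\forall x\in B,\qquad[\tilde q-q]_x+r\,[\nabla\tilde q-W\nabla q]_x+r^2\Big[P\tilde q-\frac b{\bh}\Ph q\Big]_x\leq C\e(r).
\end{equation}
\end{enumerate}
\end{theorem}

There is no loss in either direction, including at the endpoint $\e(r)=1/r$. Notice that (ii) only involves $G$ and $b$, and not $w$ itself. Below the endpoint the condition takes a simpler form.

\begin{theorem}[Characterization by mean values]\label{th-mean}
Let $\e(r)=r^{-\eta}$ with $\eta\in(0,1)$. Then the assertions of Theorem \ref{th-char} are equivalent to
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item The columns of $W$ are gradients, $\divg(GW)=0$, and the mean values of $b-\bh$, $W-\Id$ and $GW-\Gh$ over the balls of radius $r\geq1$ are $O(r^{-\eta})$, uniformly with respect to the center.
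\end{enumerate}
\end{theorem}

For instance, for $\partial_t^2u+a(x)\partial_tu-\Delta u=0$ and $\Gh=W=\Id$, the comparison holds with the gain $t^{-\eta/2}$ if and only if the mean values of $a$ over balls of radius $r$ are $\bh+O(r^{-\eta})$.

\subsection{The asymptotically periodic setting}

For $\rho>0$ we introduce the rate
\[
\e_\rho(r)=\frac1r\Big(1+\int_1^rs^{-\rho}ds\Big),\qquad\text{so that}\qquad
\e_\rho(\sqrt t)\simeq\begin{cases}t^{-1/2}&\text{if }\rho>1,\\ t^{-1/2}\ln(1+t)&\text{if }\rho=1,\\ t^{-\rho/2}&\text{if }\rho<1.\end{cases}
\]

\begin{theorem}[Comparison in the perturbed setting]\label{th-per}
Let $\Gp$ (smooth, symmetric, positive) and $\bp$ (continuous) be $\Z^d$-periodic. Assume that for some $\rho>0$
\begin{equation}\label{decay}
|G(x)-\Gp(x)|+|b(x)-\bp(x)|\leq C\jp x^{-\rho}.
\end{equation}
Let $\Gh$ and $\bh$ be given by \eqref{per-hom}. Then there is a bounded matrix $W$ for which \eqref{comparison} holds with $\e=\e_\rho$. It satisfies $[W-\Wp]_x\to0$ as $|x|\to\infty$, and $W=\Wp$ if $G=\Gp$. In particular, for $\delta_j,s_j$ as in \eqref{delta} and $t\geq1$, the three functions \eqref{three} are bounded in $L^{2,-\delta_1}$ by
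\[
C\,\e_\rho(\sqrt t)\,t^{-\frac{s_1+s_2}2}\nr{U_0}_{\HH^{\delta_2}} .
\]
\end{theorem}

This covers the setting of \cite{JR}, with $\rho=\min(\rho_G,\rho_a)$. The restriction \eqref{JR-range} has disappeared, the gain no longer depends on the weights, and one can take $\kappa=1$ whenever $s_j<\frac d2$. For $\rho>1$ we get the full strength of the periodic theorem. The matrix $W$ has to be adapted to the perturbation, since \eqref{comparison} forces $\divg(GW)=0$ (Lemma \ref{lem-X}). For elliptic problems, the need for such an adapted corrector is known from \cite{BLL,BJL}.

\begin{theorem}[Optimality]\label{th-opt}\leavevmode
\begin{enumerate}[\rm(a)]
\item If \eqref{comparison} holds with a function $\e$ such that $\e(r)=o(1/r)$, then $G\equiv\Gh$ and $b\equiv\bh$.
\item Let $\rho\in(0,1]$, $G=\Id$, $w=1$ and $a(x)=1+\frac12x_1\jp x^{-1-\rho}$. There are smooth and compactly supported data for which
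\[
\limsup_{t\to+\infty}\ \frac{t^{\frac{d+1}2}}{\e_\rho(\sqrt t)}\,\nr{\nabla u(t)}_{L^2(B(0,1))}>0 .
\]
\end{enumerate}
\end{theorem}

For compactly supported data, $\nabla\uh$ is of size $O(t^{-1-d/2})$ on bounded sets. Hence Theorem \ref{th-per} gives
\begin{equation}\label{local}
\nr{\nabla u(t)}_{L^2(B(0,R))}\leq C_R\,t^{-\frac{d+1}2}\e_\rho(\sqrt t)\nr{U_0}_\HH\qquad\text{if }\operatorname{supp}U_0\subset B(0,R).
\end{equation}
By Theorem \ref{th-opt}, the rate $\e_\rho$ in \eqref{comparison} is optimal for every $\rho>0$, and \eqref{local} is optimal for $\rho\leq1$. In particular, the periodic decay $t^{-1-d/2}$ of $\nabla u$ survives all the perturbations \eqref{decay} if and only if $\rho>1$. We do not claim that each weighted estimate is separately optimal.

\subsection{Methods and organisation of the paper}

We do not use the Floquet--Bloch decomposition. We use instead that at a small frequency $\la$ the resolvent is that of a uniformly elliptic problem at scale $|\la|^{-1/2}$. Several tools are borrowed from elliptic theory: exponential weights \cite{Dav}, flux correctors and Kozlov's harmonic coordinates (see \cite{JKO}), and Lipschitz estimates at large scales \cite{AL,AS,GNO}. Related expansions are known for Green functions in periodic media \cite{KLS} and in periodic media with a defect \cite{BJL}, and for periodic heat kernels \cite{GS}. As in \cite{JR}, high frequencies are handled by the theorem of Burq and Joly \cite{BJ}.

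Section \ref{sec-res} contains the resolvent estimates, and Theorem \ref{th-general} is proved in Section \ref{sec-time}. Section \ref{sec-ell} is devoted to elliptic estimates. We prove Theorems \ref{th-char} and \ref{th-mean} in Section \ref{sec-hom}, Theorem \ref{th-per} in Section \ref{sec-per} and Theorem \ref{th-opt} in Section \ref{sec-opt}. The constant $c>0$, including the one in $g_t$, may decrease from one line to the next. We fix a non-negative $\chi\in C_0^\infty(B(0,1))$ with integral $1$.

\section{Estimates for the resolvent}\label{sec-res}

When these inverses exist, we set
\[
R(\la)=(P+\la b+\la^2w)^{-1},\qquad H(\la)=(P+\la b)^{-1},\qquad \Hh(\la)=(\Ph+\la\bh)^{-1}.
\]
Each of them is equal to its transpose for the bilinear pairing $\int fg$. What we prove for $H$ also applies to $\Hh$.

The trajectories in \eqref{GCC} have bounded speed, so every point is within a fixed distance of a point where $a\geq\alpha_0/T_0$. By uniform continuity there is $L>0$ such that
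\begin{equation}\label{thick}
\inf_{x\in\R^d}\int_{B(x,L)}b>0 .
\end{equation}
We apply the Poincar\'e inequality on $B(x,L)$ and integrate over $x$. This gives
\begin{equation}\label{poincare}
\nr\varphi_{L^2}^2\lesssim\nr{\nabla\varphi}_{L^2}^2+\int b|\varphi|^2,\qquad\varphi\in H^1(\R^d).
\end{equation}

\subsection{Low frequencies}

We set $\ell=\ell(\la)=\max(1,|\la|^{-1/2})$, and
\[
\Sigma=\big\{\la:\ 0<|\la|\leq r_0,\ |\arg\la|\leq\tfrac{3\pi}4\big\},
\]
where $r_0\in(0,1]$ is fixed by the next proposition. Let $D\varphi=(\ell^{-1}\varphi,\nabla\varphi)$.

\begin{proposition}\label{prop-CT}
If $r_0$ is small enough, then $R(\la):H^{-1}\to H^1$ exists for $\la\in\Sigma$, and for all Borel sets $E,F\subset\R^d$ we have
\[
\nr{1_EDR(\la)D^*1_F}_{L^2\to L^2}\lesssim e^{-c\operatorname{dist}(E,F)/\ell}.
\]
The same holds for $H(\la)$, for all $\la\neq0$ with $|\arg\la|\leq\frac{3\pi}4$.
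\end{proposition}

\begin{proof}
Let $\vartheta=\arg\la$. By \eqref{poincare},
\[
\Re\big(e^{-i\vartheta/2}\jp{(P+\la b)\varphi,\varphi}\big)=\cos(\vartheta/2)\big(\jp{P\varphi,\varphi}+|\la|\jp{b\varphi,\varphi}\big)\gtrsim\nr{D\varphi}_{L^2}^2 .
\]
For $\la\in\Sigma$, the term $\la^2w$ adds $O(r_0)\nr{D\varphi}^2$. If $\phi$ is real and bounded with $|\nabla\phi|\leq c/\ell$, conjugation by $e^\phi$ adds $O(c)\nr{D\varphi}^2$. For small $r_0$ and $c$, the Lax--Milgram lemma thus gives the existence of $R(\la)$ and a uniform bound for $De^\phi R(\la)e^{-\phi}D^*$, hence for $e^\phi DR(\la)D^*e^{-\phi}$. We choose $\phi=c\ell^{-1}\min(\operatorname{dist}(\cdot,F),\operatorname{dist}(E,F))$.
\end{proof}

For a family $T=T(\la)$ of bounded operators on $L^2$, we write $T=\Oc_{p,q}(\theta)$ if
\[
\nr{Tf}_{q,B(x,\ell)}\lesssim\theta\,e^{-c|x-y|/\ell}\nr f_{p,B(y,\ell)}
\]
for all $x,y$ and all $f\in L^2\cap L^p$ supported in $B(y,\ell)$, uniformly in $\la$. The transpose of $T$ is then $\Oc_{q',p'}(\theta)$. Cutting $\R^d$ into cubes of diameter $\ell$, we also see that $\Oc_{q,s}(\theta_1)\Oc_{p,q}(\theta_2)=\Oc_{p,s}(\theta_1\theta_2)$.

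We recall the local estimate of De Giorgi, Moser and Stampacchia (see \cite{Sta} and \cite[Chapter 8]{GT}), whose constant does not depend on the regularity of $G$. Let $B$ have radius $r$, and assume that $Pz=Vz+f+\divg F$ in $2B$ with $|V|\lesssim r^{-2}$. If $2\leq p\leq q\leq\infty$ and $\frac1p-\frac1q\leq\frac1d$, then
\begin{equation}\label{DG}
\nr z_{q,B}\lesssim\nr z_{2,2B}+r^2\nr f_{p,2B}+r\nr F_{2d,2B}.
\end{equation}
For $V=0$ this applies to the real and imaginary parts of $z$. A complex $V$ is allowed because we can put $Vz$ in the source and iterate finitely many times on nested balls.

\begin{proposition}\label{prop-pq}
Let $T$ be $R(\la)$ with $\la\in\Sigma$, or $H(\la)$ with $0<|\la|\leq1$ and $|\arg\la|\leq\frac{3\pi}4$. Then $\la T=\Oc_{p,q}(1)$ if $0\leq\frac1p-\frac1q\leq\frac1d$ and $p,q$ are both in $[1,2]$ or both in $[2,\infty]$. Moreover $\ell^{-1}T\divg=\Oc_{2d,\infty}(1)$. A product of a fixed number $n\geq d+1$ of factors $\la T$ and of bounded multiplication operators is $\Oc_{1,\infty}(1)$.
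\end{proposition}

\begin{proof}
For exponents in $[2,\infty]$ we combine Proposition \ref{prop-CT} with \eqref{DG}. Exponents in $[1,2]$ follow by transposition. Then $\lceil d/2\rceil$ factors lead from $L^1$ to $L^2$, and as many from $L^2$ to $L^\infty$.
\end{proof}

We say that a family $T(\la)$, holomorphic near $\Sigma$, \emph{has order} $\theta(\ell)$ if for every large enough integer $m$ we have
\[
\la^{m+1}T^{(m)}(\la)=\Oc_{1,\infty}(\theta(\ell)),\qquad\la\in\Sigma .
\]
In this case $\la T(\la)$ has order $\ell^{-2}\theta(\ell)$.

\begin{proposition}\label{prop-order}
The family $R$ has order $1$, and $R-H$ has order $\ell^{-2}$.
\end{proposition}

\begin{proof}
Since $R'=-R(b+2\la w)R$, the operator $\la^{m+1}R^{(m)}$ is a linear combination of products $(\la R)V_1(\la R)\cdots V_k(\la R)$ with $k\geq m/2$ and $V_j\in\{b,\la w\}$. They are $\Oc_{1,\infty}(1)$ if $m\geq2d$, and those which contain a factor $\la w$ are $\Oc_{1,\infty}(\ell^{-2})$. The only other term is $(-1)^mm!(\la Rb)^m\la R$. Since $\la R=\la H-(\la R)\la w(\la H)$, it differs by $\Oc_{1,\infty}(\ell^{-2})$ from
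\begin{equation}\label{der-H}
(-1)^mm!\,(\la Hb)^m\la H=\la^{m+1}H^{(m)} .
\end{equation}
This proves both statements.
\end{proof}

\subsection{Intermediate and high frequencies}

We use \cite[Theorem 1.2]{BJ} for the matrix $G/w$. Under our assumptions, it says that the semigroup of the Klein--Gordon equation $\partial_t^2u+a\partial_tu-\divg(G/w)\nabla u+u=0$ decays exponentially in $\HH$. In particular, for real $\tau\neq0$,
\begin{equation}\label{BJ}
\nr{(-\divg(G/w)\nabla+1+i\tau a-\tau^2)^{-1}}_{L^2\to L^2}\lesssim|\tau|^{-1}.
\end{equation}
The generator for \eqref{wave} is $\Ac U_0=(u_1,-w^{-1}Pu_0-au_1)$, with domain $H^2\times H^1$. Since the energy does not increase, we have $\nr{e^{t\Ac}}\lesssim\jp t$. When $R(\la)$ exists, so does $(\la-\Ac)^{-1}$, and
\begin{equation}\label{res-A}
(\la-\Ac)^{-1}U_0=(z,\la z-u_0),\qquad z=R(\la)(f_0+\la wu_0)=\frac{u_0-R(\la)Pu_0}\la+R(\la)wu_1 .
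\end{equation}

\begin{proposition}\label{prop-high}
There exists $\gamma\in(0,r_0/2]$ such that $(\la-\Ac)^{-1}$ exists and is uniformly bounded on $\HH$ for $\la$ in
\[
\Omega=\big\{\Re\la\geq-\gamma,\ |\la|\geq\sqrt2\gamma,\ |\arg\la|\leq\tfrac{3\pi}4\big\}.
\]
\end{proposition}

\begin{proof}
\stepp The operator $w^{-1/2}Pw^{-1/2}$ differs from $-\divg(G/w)\nabla$ by a bounded potential. So \eqref{BJ} gives $\nr{R(i\tau)}_{L^2\to L^2}\lesssim|\tau|^{-1}$ for large $|\tau|$.

\stepp Let $\tau\in\R\setminus\{0\}$. Suppose that $\nr{\varphi_n}_{L^2}=1$ and $(P+i\tau b-\tau^2w)\varphi_n\to0$ in $L^2$. We take the inner product with $\varphi_n$. We see that $(\varphi_n)$ is bounded in $H^1$, and that $e_n=|(P-\tau^2w)\varphi_n|^2+b|\varphi_n|^2$ satisfies $\int e_n\leq\delta_n$ for some positive $\delta_n\to0$. Then there is $x_n$ such that
\[
\int e^{-|x_n-y|}\big(|\varphi_n|^2+|\nabla\varphi_n|^2+\delta_n^{-1}e_n\big)(y)\,dy\leq C[\varphi_n]_{x_n}^2,
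\]
because this inequality is true after integration with respect to $x_n$. We translate by $x_n$ and divide by $[\varphi_n]_{x_n}$. Along a subsequence, the coefficients converge locally uniformly ($G$ and $w$ with their derivatives). The functions converge weakly in $H^1_\loc$ and strongly in $L^2_\loc$ to some $\varphi\neq0$, and
\[
(P_\infty-\tau^2w_\infty)\varphi=0,\qquad b_\infty\varphi=0 .
\]
The function $b_\infty$ is continuous, and it is not identically zero by \eqref{thick}. This contradicts unique continuation. Hence $P+i\tau b-\tau^2w$ is bounded below. So is its adjoint, and $R(i\tau)$ exists.

\stepp By continuity, $\nr{R(i\tau)}_{L^2\to L^2}\lesssim|\tau|^{-1}$ for $|\tau|\geq r_0/2$. A Neumann series gives the bound $\nr{R(\la)}_{L^2\to L^2}\lesssim|\la|^{-1}$ for $|\Re\la|\leq\gamma$ and $|\la|\geq r_0$, if $\gamma$ is small. For $\Re\la\geq\gamma$ this bound follows from
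\[
\Re\big(\bar\la\jp{(P+\la b+\la^2w)\varphi,\varphi}\big)\geq|\la|^2\Re(\la)\jp{w\varphi,\varphi},
\]
and on the rest of $\Omega$ it follows from Proposition \ref{prop-CT}. By the energy identity and transposition, $R(\la)$ is then $O(1)$ from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$, and $O(|\la|)$ from $H^{-1}$ to $H^1$. We conclude with \eqref{res-A}.
\end{proof}

\section{Reduction to low frequencies and Gaussian bounds}\label{sec-time}

Let $\Gamma\subset\Sigma$ be the arc $\{\sqrt2\gamma e^{i\vartheta}:|\vartheta|\leq\frac{3\pi}4\}$. Its endpoints have real part $-\gamma$. We set
\[
\ulow(t)=\frac1{2i\pi}\int_\Gamma e^{t\la}R(\la)(f_0+\la wu_0)\,d\la .
\]

\begin{proposition}\label{prop-low}
For $t\geq1$ we have
\[
\nr{u-\ulow}_{H^1}+\nr{\partial_t(u-\ulow)}_{L^2}+\nr{(w\partial_t^2+b\partial_t+P)\ulow}_{L^2}\lesssim e^{-\gamma t}\nr{U_0}_\HH .
\]
\end{proposition}

\begin{proof}
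We follow the usual proof of the Gearhart--Pr\"uss theorem. By density we can take $U_0$ in the domain of $\Ac^2$. Then $(\la-\Ac)^{-2}U_0=O(|\la|^{-2})$ in $\Omega$, and Laplace inversion gives
\[
te^{t\Ac}U_0=\frac1{2i\pi}\int_{\partial\Omega}e^{t\la}(\la-\Ac)^{-2}U_0\,d\la .
\]
The contour consists of $\Gamma$ and of two half-lines on which $\Re\la=-\gamma$. Let $U_1\in\HH$. By the Plancherel theorem, $(\la-\Ac)^{-1}U_0$ and $(\bar\la-\Ac^*)^{-1}U_1$ have norms $O(\nr{U_0})$ and $O(\nr{U_1})$ in $L^2(\{\Re\la=1\};\HH)$. By the resolvent identity and Proposition \ref{prop-high}, the same is true on the two half-lines. By the Cauchy--Schwarz inequality, these contribute $O(e^{-\gamma t})\nr{U_0}$. We integrate by parts on $\Gamma$ and get
\[
e^{t\Ac}U_0=\frac1{2i\pi}\int_\Gamma e^{t\la}(\la-\Ac)^{-1}U_0\,d\la+O(e^{-\gamma t})\nr{U_0}_\HH .
\]
The three estimates now follow from \eqref{res-A}, since $\int_\Gamma e^{t\la}\la^kd\la=O(e^{-\gamma t})$ for $k=0,1$.
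\end{proof}

We will use the following elementary properties of $g_t$ for $t\geq1$. First, $g_t(x)\lesssim t^{-d/2}e^{-c|x|/\sqrt t}$. Next, up to a change of $c$, we have $g_t(x')\lesssim g_t(x)$ if $|x-x'|\lesssim\sqrt t$. Finally, given $M,N,c_0>0$ and for $c$ small,
\begin{equation}\label{absorb}
e^{-c_0t}\lesssim t^{-N}g_t(x)\ \text{ if }|x|\leq Mt,\qquad e^{-c_0|x|}\lesssim t^{-N}g_t(x)\ \text{ if }|x|\geq Mt .
\end{equation}

\begin{lemma}\label{lem-time}
Assume that $T$ has order $\theta(\ell)$, where $\theta$ is a power, or the product of a power and a rate. Let $M>0$. If $f$ is supported in $B(y,1)$, $t\geq1$ and $|x-y|\leq Mt$, then
\[
\Big[\int_\Gamma e^{t\la}T(\la)f\,d\la\Big]_x\lesssim\theta(\sqrt t)\,g_t(x-y)\nr f_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\nr f_{L^2}=1$ and let $m$ be large. After $m$ integrations by parts, the integral becomes $(-t)^{-m}\int_\Gamma e^{t\la}T^{(m)}(\la)f\,d\la$. The boundary terms are $O(e^{-\gamma t})$, which is acceptable by \eqref{absorb}. By assumption,
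\[
[T^{(m)}(\la)f]_x\lesssim|\la|^{\frac d2-m-1}\theta(\ell)\,e^{-c|x-y||\la|^{1/2}} .
\]
Let $\Lambda=|x-y|/\sqrt t$ and $r=\nu(1+\Lambda^2)/t$, where $\nu>0$ is small. Then $r\leq\nu(1+M^2)\leq\gamma$. We deform $\Gamma$, with fixed endpoints, into the arc of radius $r$ and two segments of the rays $\arg\la=\pm\frac{3\pi}4$. On this contour we have $t|\la|\geq\nu$ and
\[
t\Re\la-c|x-y||\la|^{1/2}\leq2\nu(1+\Lambda^2)-\tfrac12t|\la|-c\sqrt\nu\Lambda^2\leq2\nu-\tfrac12t|\la|-\nu\Lambda^2 .
\]
Moreover $\theta(\ell)\lesssim\theta(\sqrt t)(t|\la|)^N$ for some $N$. The change of variable $\la\mapsto\la/t$ gives the bound $t^{-d/2}\theta(\sqrt t)e^{-\nu\Lambda^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-general}]
We have $U_0=\int\chi(\cdot-y)U_0\,dy$ and $\nr{\chi(\cdot-y)U_0}_\HH\lesssim[U_0]_y$. So we can assume that
\begin{equation}\label{localized}
\operatorname{supp}U_0\subset B(y,1),\qquad\nr{U_0}_\HH\leq1,
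\end{equation}
and prove the estimates with $g_t(x-y)$ instead of $\Gc_tU_0(x)$. In \eqref{def-v} we take for $\Gamma_\infty$ the union of $\Gamma$ and two rays. On this contour $\ell$ is bounded.

\stepp Let $|x-y|\geq Mt$, with $M$ large. By finite speed of propagation, $u$ and $\partial_tu$ vanish on $B(x,\sqrt t)$. By Proposition \ref{prop-CT}, the $L^2$ norms of $v$, $\nabla v$ and $\partial_tv$ on this ball are $O(e^{2\gamma t-c|x-y|})=O(e^{-c|x-y|/2})$. We conclude with \eqref{absorb}.

\stepp Let $|x-y|\leq(M+2)t$. The two rays contribute $O(e^{-\gamma t})$ in $H^1$ to $v$ and to $\partial_tv$. Hence Proposition \ref{prop-order} and Lemma \ref{lem-time} give
\begin{equation}\label{est-low}
[\partial_t^k\ulow]_x\lesssim t^{-k}g_t(x-y)\quad(k\leq2),\qquad[\partial_t^k(\ulow-v)]_x\lesssim t^{-k-1}g_t(x-y)\quad(k\leq1).
\end{equation}
By Proposition \ref{prop-low} and the equation for $v$, it follows that $[P\ulow]_x\lesssim t^{-1}g_t(x-y)$ and $[P(\ulow-v)]_x\lesssim t^{-2}g_t(x-y)$. If $|x-y|\leq Mt$, the Caccioppoli inequality on $B(x,2\sqrt t)$ now gives the bounds for the gradients of $\ulow$ and $\ulow-v$. Finally, Proposition \ref{prop-low} and \eqref{absorb} allow us to replace $\ulow$ by $u$.
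\end{proof}

\begin{lemma}\label{lem-weights}
Under the conditions \eqref{delta}, the estimate \eqref{weights} holds for $t\geq1$.
\end{lemma}

\begin{proof}
We have to bound $\jp x^{-\delta_1}(g_t*\cdot)\jp x^{-\delta_2}$ on $L^2$. We split each weight along $|x|=\sqrt t$. The outer part is $O(t^{-s_j/2})$ in $L^\infty$, and the inner part is $O(t^{d/4-s_j/2})$ in $L^2$. For $p\in\{1,2\}$ and $q\in\{2,\infty\}$, convolution by $g_t$ maps $L^p$ to $L^q$ with norm $O(t^{-\frac d2(\frac1p-\frac1q)})$. So each of the four terms is $O(t^{-(s_1+s_2)/2})$.
\end{proof}

\section{Elliptic estimates at large scales}\label{sec-ell}

In this section we make the following assumption.
\begin{itemize}
\item[(L)] There exist $\delta>0$, a Lipschitz map $Y:\R^d\to\R^d$ and a bounded matrix $A$ with $\divg A=0$ such that, on all balls $B$ of radius $r\geq1$,
\[
r^{-1}\osc_B(Y-x)+\nr{G\nabla Y-A}_{2,B}\lesssim r^{-\delta}.
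\]
Moreover $A(x_n+r_n\,\cdot)\to\Gh$ weakly, for all sequences $x_n\in\R^d$ and $r_n\to+\infty$.
\end{itemize}
The next result is a variant of the Lipschitz estimates of \cite{AL,AS,GNO,BJL}. We prove it in the form that we need.

\begin{proposition}\label{prop-Lip}
Assume {\rm(L)}. For $r\geq2$ and $z\in H^1(B(x,r))$ we have
\[
[\nabla z]_x\lesssim r^{-1}\nr z_{2,B(x,r)}+rN,\qquad\text{where }N=\sup_{1\leq s\leq r}\nr{Pz}_{2,B(x,s)} .
\]
\end{proposition}

\begin{proof}
We write $B_s=B(x,s)$ and $E(z,s)=s^{-1}\min_q\nr{z-q}_{2,B_s}$, where $q$ runs over affine functions. By interior regularity there is $\nu\in(0,\frac12)$ such that $E(h,\nu)\leq\frac14\nr h_{2,B_1}$ whenever $\Ph h=0$ in $B_1$.

\stepp We claim that there is $r_*\geq2$, independent of $x$, such that
\begin{equation}\label{one-step}
E(h,\nu s)\leq\frac1{2s}\nr h_{2,B_s}\qquad\text{if }s\geq r_*\text{ and }Ph=0\text{ in }B_s .
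\end{equation}
Otherwise we rescale a sequence of counterexamples, with radii going to infinity, to the unit ball. We get $G_n$, $Y_n$, $A_n$ and $h_n$ with $\divg G_n\nabla h_n=0$, $\nr{h_n}_{2,B_1}=1$ and $E(h_n,\nu)>\frac12$. Along a subsequence, $h_n\rightharpoonup h$ in $H^1_\loc(B_1)$ and $G_n\nabla h_n\rightharpoonup\Phi$ in $L^2_\loc(B_1)$. By (L) we have $\nabla Y_n\rightharpoonup\Id$, $A_n\rightharpoonup\Gh$, and
\[
G_n\nabla h_n\cdot\nabla Y_{n,j}-\nabla h_n\cdot A_ne_j\to0\quad\text{in }L^1_\loc(B_1).
\]
The div-curl lemma, applied to both products, gives $\Phi=\Gh\nabla h$. So $\Ph h=0$ and $E(h,\nu)\leq\frac14$. This is a contradiction, since $h_n\to h$ in $L^2(B_\nu)$.

\stepp If $r\leq r_*$ the proposition is the Caccioppoli inequality. Otherwise let $s_k=\nu^kr$, and let $n$ be the last index with $s_n\geq r_*$. Let $q_k$ be the minimizer for $E_k=E(z,s_k)$, and $\xi_k=\nabla q_k$. For $k\leq n$, the function $p_k=q_k(x)+\xi_k\cdot(Y-Y(x))$ satisfies $|p_k-q_k|\lesssim s_k^{1-\delta}|\xi_k|$ on $B_{s_k}$, and
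\[
P(z-p_k)=Pz+\divg\big((G\nabla Y-A)\xi_k\big).
\]
Let $h$ solve $Ph=0$ in $B_{s_k}$ with the boundary values of $z-p_k$. The energy estimate and the Poincar\'e inequality give $s_k^{-1}\nr{z-q_k-h}_{2,B_{s_k}}\lesssim s_kN+s_k^{-\delta}|\xi_k|$. With \eqref{one-step} we obtain
\[
E_{k+1}\leq\tfrac12E_k+C\big(s_kN+s_k^{-\delta}|\xi_k|\big).
\]
Comparing $q_k$ and $q_{k+1}$ on $B_{s_{k+1}}$, we also have $|\xi_{k+1}-\xi_k|\leq CE_k$. We sum these inequalities:
\[
\sum_{k\leq n}E_k+\max_{k\leq n}|\xi_k|\leq C\Big(E_0+|\xi_0|+rN+r_*^{-\delta}\max_{k\leq n}|\xi_k|\Big).
\]
Here $C$ does not depend on $r_*$, so the last term is absorbed if $r_*$ was chosen large enough. Moreover $E_0+|\xi_0|\lesssim r^{-1}\nr z_{2,B_r}$. We conclude with the Caccioppoli inequality for $z-q_n(x)$ on $B_{s_n}$.
\end{proof}

For $r\geq1$ we set
\[
S_r=(P+r^{-2})^{-1},\qquad k_r(x)=\jp x^{1-d}e^{-c|x|/r}.
\]

\begin{proposition}\label{prop-Green}
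Assume {\rm(L)}. For $r\geq1$ and $z=S_r(f+\divg F)$ we have
\[
[z]_x\lesssim\int k_r(x-y)\big(r[f]_y+[F]_y\big)dy,\qquad
[\nabla z]_x\lesssim\int k_r(x-y)\Big([f]_y+\frac{[F]_y}{\jp{x-y}}\Big)dy .
\]
\end{proposition}

Using smooth cut-offs and these bounds, we extend $S_r$ to sources for which $[f]_y$ and $[F]_y$ grow polynomially. The result only depends on $f+\divg F$, and the estimates and the resolvent identity remain valid.

\begin{proof}
It is enough to consider $f$ and $F$ supported in a ball $B(y,1)$, with norms at most $1$ in $L^2$. Propositions \ref{prop-CT} and \ref{prop-pq} apply to $S_r$, with $b=1$ and $\ell=r$.

\stepp Let $T=DS_rD^*$. We first prove that
\begin{equation}\label{mixed}
\nr{1_{B(x,1)}T1_{B(y,1)}}_{L^2\to L^2}\lesssim\jp{x-y}^{-1}k_r(x-y).
\end{equation}
Let $s=\frac18\min(|x-y|,r)$. If $s\leq2$, this is given by Proposition \ref{prop-CT}. Let $s>2$. If $(P+r^{-2})z=0$ in $B(x,2s)$, then \eqref{DG} bounds $z$ on $B(x,s)$. Proposition \ref{prop-Lip}, applied on this ball to $z$ minus its mean value, then gives
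\[
[Dz]_x\lesssim s^{-d/2}\nr{Dz}_{L^2(B(x,2s))}.
\]
With Proposition \ref{prop-CT} we get $\nr{1_{B(x,1)}T1_{B(y,2s)}}\lesssim s^{-d/2}e^{-c|x-y|/r}$. We take the adjoint and repeat the argument around $y$. This gives a second factor $s^{-d/2}$, and \eqref{mixed} follows. This is the estimate for $\nabla S_r\divg F$.

\stepp Let $e$ be a unit vector such that $x-y=|x-y|e$. For $z\in H^1(\R^d)$ we have
\begin{equation}\label{line}
[z]_x\leq\int_0^\infty[\nabla z]_{x+se}\,ds .
\end{equation}
If $d\geq2$, this and \eqref{mixed} give $[S_r\divg F]_x\lesssim k_r(x-y)$, and by duality $[\nabla S_rf]_x\lesssim k_r(x-y)$. If $d=1$, then $z=S_rf$ satisfies $(Gz')'=r^{-2}z-f$. We integrate from infinity and use $r^{-2}S_r=\Oc_{1,1}(1)$. This gives $|z'(x)|\lesssim e^{-c|x-y|/r}$, hence the same two bounds. In all dimensions, \eqref{line} finally yields $[S_rf]_x\lesssim rk_r(x-y)$.
\end{proof}

\section{Low frequency analysis and homogenization}\label{sec-hom}

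\subsection{Necessity of the condition}\label{sec-nec}

We prove that (i) implies (ii) in Theorem \ref{th-char}. By finite speed of propagation and dominated convergence, \eqref{comparison} extends to data of polynomial growth.

For $U_0=(1,0)$ we have $u\equiv1$, so $[e^{-t\Ph/\bh}b-\bh]_x\lesssim\e(\sqrt t)$. Let $t=\nu r^2$ with $\nu>0$ small. Then $e^{r^2\Delta}$ is the composition of $e^{-t\Ph/\bh}$ with the convolution by a Gaussian of width comparable to $r$. This gives \eqref{H1} for large $r$, which is enough.

Now let $B$ and $q$ be as in (ii). The function $\Ph q$ is a constant of size $O(r^{-2})$. We choose $u_0=0$ and $wu_1=\bh q+2r^2\Ph q$, so that
\[
\uh(t)=q+(2r^2-t)\Ph q/\bh .
\]
For $x\in B$ and $t\in[r^2,3r^2]$ we have $\Gc_tU_0(x)\lesssim1$. Let $\phi\in C_0^\infty((1,3))$ satisfy $\int\phi=1$ and $\int t\phi(t)dt=2$. We set $\phi_r(t)=r^{-2}\phi(t/r^2)$ and
\[
\tilde q=\int\phi_r(t)u(t)\,dt .
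\]
Since $\int\phi_r\uh\,dt=q$, the first two terms of \eqref{H2} are bounded by \eqref{comparison}. For the third one, the wave equation and the identity $\partial_t\uh=-\Ph q/\bh$ give
\[
P\tilde q-\frac b{\bh}\Ph q=-\int(b\phi_r-w\phi_r')\,\partial_t(u-\uh)\,dt,
\]
and we use \eqref{comparison} again. For later use, we note that this proof of \eqref{H2} only requires $\e$ to be non-increasing.

\subsection{Harmonic coordinates and correctors}

In this paragraph and the next two we assume (ii).

\begin{lemma}\label{lem-X}
There is a smooth Lipschitz map $X$ such that $W=\nabla X$ and $PX_j=0$. On every ball $B$ of radius $r\geq1$ we have $\osc_B(X-x)\lesssim\mu(r)$, and there are $\zeta_{jk}\in H^1_\loc$ such that for $x\in B$
\begin{equation}\label{zeta}
r^{-2}[\zeta_{jk}]_x+r^{-1}[\nabla\zeta_{jk}]_x+[P\zeta_{jk}-\Theta_{jk}]_x\lesssim\e(r),\qquad
\Theta_{jk}:=G\nabla X_j\cdot\nabla X_k-\frac b{\bh}(\Gh)_{jk}.
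\end{equation}
\end{lemma}

\begin{proof}
To simplify the notation we take $B$ centered at $0$. For $q=x_j/r$, the function $z=r\tilde q$ satisfies on $B$
\begin{equation}\label{affine}
[z-x_j]_x\lesssim\mu(r),\qquad[\nabla z-We_j]_x\lesssim\e(r),\qquad[Pz]_x\lesssim\e(r)/r .
\end{equation}
Letting $r\to\infty$, we see that $We_j=\nabla X_j$ with $PX_j=0$. Then $X$ is Lipschitz, and it is smooth by elliptic regularity. The mean value of $z-X_j$ over $B(x,1)$, as a function of $x\in B$, has gradient $O(\e(r))$, hence oscillation $O(\mu(r))$. The bound on $\osc_B(X-x)$ follows, since $X$ is Lipschitz and $\mu\geq1$.

We normalize $X$ by $X(0)=0$. For $q=x_jx_k/(2r^2)$ we set $\zeta_{jk}=r^2\tilde q-\frac12X_jX_k$. Since $P(X_jX_k)=-2G\nabla X_j\cdot\nabla X_k$ and $|X-x|\lesssim\mu(r)$ on $2B$, the estimate \eqref{zeta} follows from \eqref{H2}.
\end{proof}

For $k\in\Z$ we denote by $W^k_\ul$ the uniformly local Sobolev space with norm $\sup_y\nr{\chi(\cdot-y)f}_{W^{k,4d}}$. A Fourier multiplier with a smooth symbol of integer order $m$ maps $W^k_\ul$ to $W^{k-m}_\ul$. This follows from the Mikhlin theorem and the rapid decay of its kernel at infinity.

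\begin{lemma}\label{lem-flux}
For $r\geq1$, the functions $b(r\,\cdot)-\bh$ and $(GW)(r\,\cdot)-\Gh$ are $O(\e(r))$ in $W^{-1}_\ul$. In particular {\rm(L)} holds, with $Y=X$ and $A=GW$.
\end{lemma}

\begin{proof}
Let $Z=GW-\frac b{\bh}\Gh$. On a ball $B$ of radius $r$, we normalize $\psi=X-x$ so that it vanishes at the center. We have
\[
Z_{kj}=\Theta_{jk}-\divg(\psi_kG\nabla X_j).
\]
By \eqref{zeta}, this is of the form $\divg F+f$ with $[F]_x\lesssim\mu(r)$ and $[f]_x\lesssim\e(r)$ for $x\in B$. After convolution with $\chi$ these bounds become pointwise. On the other hand, $Z_{kj}-\chi*Z_{kj}$ is the divergence of the bounded field $\int\!\int_0^1\chi(y)\,y\,Z_{kj}(\cdot-sy)\,ds\,dy$. Hence $Z(r\,\cdot)=O(\e(r))$ in $W^{-1}_\ul$.

Let $\beta=b(r\,\cdot)-\bh$. Since $\divg Z=-\Gh\nabla b/\bh$, we get $\nabla\beta=O(\e(r))$ in $W^{-2}_\ul$. We write
\[
\beta=e^\Delta\beta+\frac{1-e^\Delta}\Delta\divg\nabla\beta .
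\]
The first term is estimated by \eqref{H1}. In the second, a multiplier of order $-1$ acts on $\nabla\beta$. This gives the bound for $\beta$, and then for $(GW)(r\,\cdot)-\Gh=Z(r\,\cdot)+\beta\Gh/\bh$.
\end{proof}

\subsection{Comparison of the resolvents}

\begin{proposition}\label{prop-hom}
The family $H-\Hh$ has order $\e(\ell)$.
\end{proposition}

\begin{proof}
We write $\e$ for $\e(\ell)$, and we set
\[
K=\la H,\qquad\Kh=\la\Hh,\qquad T_1=K-\Kh,\qquad T_2=K(b-\bh)\Kh .
\]
We rescale $x$ by the factor $\ell$ and keep the same names for the rescaled objects. Thus $|\la|=1$, all the balls have radius $1$, and $\psi=X-x$ has oscillation $O(\e)$ on unit balls.

\stepp Let $\phi=\psi-\chi*\psi$. Then $|\phi|+|\nabla\phi-\nabla\psi|\lesssim\e$. By Lemma \ref{lem-flux}, the functions
\[
J=(1-\Delta)^{-1}(GW-\Gh),\qquad\beta=(1-\Delta)^{-1}(b-\bh)
\]
are $O(\e)$ in $W^1_\ul$, and $\divg J=0$. We set $\sigma^j_{ik}=\partial_iJ_{kj}-\partial_kJ_{ij}$. Then $\partial_k\sigma^j_{ik}=-\Delta J_{ij}$, so
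\[
\big(G(e_j+\nabla\phi_j)\big)_i=(\Gh)_{ij}+\partial_k\sigma^j_{ik}+\omega_{ij},
\]
where $\sigma$ and $\omega=J+G\nabla(\phi-\psi)$ are $O(\e)$ in $W^0_\ul$.

\stepp Let $f$ be supported in $B(y,1)$ with $|f|\leq1$, and let $h=\Hh f$. By interior regularity for constant coefficients, $h$ is $O(e^{-c|x-y|})$ in $W^{2,4d}(B(x,1))$, hence also in $C^1(B(x,1))$. We have
\[
(b-\bh)h=\beta h+\nabla\beta\cdot\nabla h-\divg(h\nabla\beta).
\]
Since $\sigma^j$ is skew-symmetric, we also have
\begin{multline*}
(P+\la b)(h+\phi_j\partial_jh)-f\\
=-\partial_i\big((\phi_jG_{ik}-\sigma^j_{ik})\partial_{jk}h+\omega_{ij}\partial_jh\big)+\la(b-\bh)h+\la b\phi_j\partial_jh .
\end{multline*}
Both right-hand sides are of the form $f_1+\divg F_1$, where $f_1$ and $F_1$ are $O(\e e^{-c|x-y|})$ in $L^{2d}(B(x,1))$. We apply $H$ and use Proposition \ref{prop-pq}. Since $|\phi_j\partial_jh|\lesssim\e e^{-c|x-y|}$, this shows that $T_1$ and $T_2$ are $\Oc_{\infty,\infty}(\e)$.

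The operator $T_1$ is equal to its transpose, and the transpose of $T_2$ is
\[
\Kh(b-\bh)K=T_2+K(b-\bh)T_1-T_1(b-\bh)K=\Oc_{\infty,\infty}(\e).
\]
So $T_1$ and $T_2$ are also $\Oc_{1,1}(\e)$.

\stepp By \eqref{der-H} we have to estimate
\[
(Kb)^mK-(\Kh\bh)^m\Kh=\sum_{k=0}^m(Kb)^kT_1(\bh\Kh)^{m-k}+\sum_{k=0}^{m-1}(Kb)^kT_2(\bh\Kh)^{m-1-k}.
\]
Let $m\geq2d+3$. In each term there are at least $d+1$ resolvents on one side of $T_1$ or $T_2$, and their product is $\Oc_{1,\infty}(1)$. If this is the right side, we use the $\Oc_{\infty,\infty}$ bounds for the remaining factors. Otherwise we use the $\Oc_{1,1}$ bounds. In both cases the term is $\Oc_{1,\infty}(\e)$.
\end{proof}

\subsection{Sufficiency of the condition}

We finish the proof of Theorem \ref{th-char}. As before we can assume \eqref{localized}. If $|x-y|\geq Mt$ with $M$ large, then $u$ vanishes on $B(x,1)$, and \eqref{comparison} follows from the expression of the heat kernel and \eqref{absorb}. So we fix $t\geq1$ and $x_0$ with $|x_0-y|\leq Mt$. We set
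\[
r=2\sqrt t,\qquad B=B(x_0,r),\qquad N=g_t(x_0-y).
\]
In this proof, $f=O(\theta)$ means that $[f]_x\lesssim\theta$ for all $x\in B$.

By Propositions \ref{prop-order} and \ref{prop-hom}, $R-\Hh$ has order $\e(\ell)$, and so does $\la R$. The function $\uh$ is given by \eqref{def-v} with $\Hh$ in place of $H$. Hence Lemma \ref{lem-time} gives
\begin{equation}\label{first-two}
\ulow-\uh=O(\e(r)N),\qquad\partial_t(\ulow-\uh)=O(r^{-2}\e(r)N).
\end{equation}
With Proposition \ref{prop-low}, \eqref{est-low} and \eqref{heat}, we deduce
\begin{equation}\label{Pulow}
P\ulow-\frac b{\bh}\Ph\uh=-b\partial_t(\ulow-\uh)-w\partial_t^2\ulow+O(e^{-\gamma t})=O(r^{-2}\e(r)N).
\end{equation}

It remains to estimate the gradient. Let $h=\uh(t)$. On any fixed dilate of $B$ we have $|\nabla^kh|\lesssim r^{-k}N$ for $k\leq4$. We normalize $X$ by $X(x_0)=x_0$, we take $\zeta_{jk}$ from Lemma \ref{lem-X}, and we set
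\[
V=h\circ X+\zeta_{jk}h_{jk},\qquad h_{jk}=(\partial_{jk}h)\circ X .
\]
Since $PX_j=0$, any smooth function $\varphi$ satisfies
\begin{equation}\label{chain}
P(\varphi\circ X)=-G\nabla X_j\cdot\nabla X_k\;(\partial_{jk}\varphi)\circ X .
\end{equation}
Therefore
\[
PV=\frac b{\bh}(\Ph h)\circ X+(P\zeta_{jk}-\Theta_{jk})h_{jk}-2G\nabla\zeta_{jk}\cdot\nabla h_{jk}+\zeta_{jk}Ph_{jk}.
\]
On $2B$ we have $|X-x|\lesssim r\e(r)$, $|\nabla h_{jk}|\lesssim r^{-3}N$ and, by \eqref{chain} again, $|Ph_{jk}|\lesssim r^{-4}N$. With \eqref{zeta} we obtain
\[
V-h=O(\e(r)N),\quad\nabla V-W\nabla h=O(r^{-1}\e(r)N),\quad PV-\frac b{\bh}\Ph h=O(r^{-2}\e(r)N).
\]
By \eqref{first-two} and \eqref{Pulow}, the function $z=\ulow(t)-V$ satisfies $z=O(\e(r)N)$ and $Pz=O(r^{-2}\e(r)N)$. Proposition \ref{prop-Lip} gives $[\nabla z]_{x_0}\lesssim r^{-1}\e(r)N$, and hence
\[
[\nabla\ulow-W\nabla\uh]_{x_0}\lesssim r^{-1}\e(r)N .
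\]
We replace $\ulow$ by $u$, here and in \eqref{first-two}, by means of Proposition \ref{prop-low} and \eqref{absorb}. This proves \eqref{comparison}.\qed

\subsection{The criterion by mean values}

We will use the following standard description of the Besov space $\dot B^{-\eta}_{\infty,\infty}$.

\begin{lemma}\label{lem-Besov}
Let $\eta\in(0,1)$ and $f\in L^\infty(\R^d)$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The mean values of $f$ over the balls of radius $r$ are uniformly $O(r^{-\eta})$.
\item $\nr{e^{s\Delta}f}_{L^\infty}\lesssim s^{-\eta/2}$ for $s>0$.
\item $f=\divg F$ with $|F(x)-F(y)|\lesssim|x-y|^{1-\eta}$.
\end{enumerate}
If the components of a bounded gradient $\nabla\psi$ have these properties, then $|\psi(x)-\psi(y)|\lesssim|x-y|^{1-\eta}$.
\end{lemma}

\begin{proof}
A Gaussian is an average of normalized indicator functions of balls, so (a) implies (b). Under (b) we have $\nr{\nabla^ke^{s\Delta}f}_{L^\infty}\lesssim s^{-(k+\eta)/2}$. We set
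\[
F(x)=-\int_0^\infty\big(\nabla e^{s\Delta}f(x)-\nabla e^{s\Delta}f(0)\big)ds,
\]
and we get (c) by splitting the integral for $F(x)-F(y)$ at $s=|x-y|^2$. The divergence theorem shows that (c) implies (a). For the last statement, (b) gives $|\nabla e^{s\Delta}\psi|\lesssim s^{-\eta/2}$ and $|\psi-e^{s\Delta}\psi|\leq\int_0^s|\Delta e^{\tau\Delta}\psi|d\tau\lesssim s^{(1-\eta)/2}$. We take $s=|x-y|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-mean}]
Assertion (ii) implies (iii) by Lemmas \ref{lem-X}, \ref{lem-flux} and \ref{lem-Besov}. Conversely, assume (iii), and write $W=\nabla X$ and $\psi=X-x$. By Lemma \ref{lem-Besov} we have \eqref{H1} and $|\psi(x)-\psi(y)|\lesssim|x-y|^{1-\eta}$, and (L) holds with $Y=X$ and $A=GW$. For any $x\in\R^d$, the function $\Theta_{jk}$ defined in \eqref{zeta} can be written as
\[
\Theta_{jk}=(GW-\Gh)_{kj}-\frac{b-\bh}{\bh}(\Gh)_{jk}+\divg\big((\psi_k-\psi_k(x))G\nabla X_j\big)=\divg F^x,
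\]
with $|F^x(y)|\lesssim|x-y|^{1-\eta}$. Let $\zeta_{jk}=S_r\Theta_{jk}$. Proposition \ref{prop-Green}, used at $x$ with $F=F^x$, gives $[\zeta_{jk}]_x\lesssim r^{2-\eta}$ and $[\nabla\zeta_{jk}]_x\lesssim r^{1-\eta}$. Since $P\zeta_{jk}-\Theta_{jk}=-r^{-2}\zeta_{jk}$, we have \eqref{zeta}. Given $B$ and $q$, we normalize $X$ so that it fixes the center of $B$. By \eqref{chain}, the function $\tilde q=q\circ X+\zeta_{jk}\partial_{jk}q$ then satisfies \eqref{H2}.
\end{proof}

\section{Analysis of the asymptotically periodic setting}\label{sec-per}

We prove Theorem \ref{th-per} by checking assertion (ii) of Theorem \ref{th-char} with $\e=\e_\rho$. The weighted estimates then follow from \eqref{weights}. We set $G_0=G-\Gp$ and $b_0=b-\bp$. Notice that $\bh>0$ by \eqref{thick}.

Let $Y$ be as in \eqref{per-hom}. By \eqref{decay}, assumption (L) holds with $A=\Gp\Wp$, so Proposition \ref{prop-Green} is available. The rate comes from the following consequence of the Hardy--Littlewood rearrangement inequality, valid for any value of $c$ in $k_r$:
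\begin{equation}\label{Kato}
\sup_{x\in\R^d}\int k_r(x-y)\jp y^{-\rho}dy\leq\int k_r(y)\jp y^{-\rho}dy\lesssim\mu(r).
\end{equation}
The kernel of $e^{r^2\Delta}$ is $O(r^{-1}k_r)$, and $e^{r^2\Delta}\bp-\bh$ is exponentially small. So \eqref{Kato} gives \eqref{H1}.

\subsection{The corrector matrix}

For $r\geq1$ we set $\phi^r_j=S_r\divg(G_0\nabla Y_j)$.

\begin{lemma}\label{lem-W}
There is a bounded matrix $W$ such that $\sup_x[\Wp+\nabla\phi^r-W]_x\lesssim\e(r)$. Moreover $[W-\Wp]_x\to0$ at infinity, and $W=\Wp$ if $G_0=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-Green} and \eqref{Kato}, we have $[\phi^r]_x\lesssim\mu(r)$. For $r\leq s\leq2r$ the resolvent identity reads $\phi^s-\phi^r=(r^{-2}-s^{-2})S_r\phi^s$. Since $\int k_r\lesssim r$, we get
\[
[\nabla\phi^s-\nabla\phi^r]_x\lesssim r^{-1}\mu(r)=\e(r).
\]
We have $\sum_{n\geq0}\e(2^nr)\lesssim\e(r)$, so $\Wp+\nabla\phi^r$ has a limit $W$, with the announced rate. For fixed $r$, the function $x\mapsto[\nabla\phi^r]_x$ is bounded and goes to $0$ at infinity, by Proposition \ref{prop-Green}. Hence the same is true for $[W-\Wp]_x$. Finally $P(Y_j+\phi_j^r)=-r^{-2}\phi^r_j\to0$. So $We_j=\nabla X_j$ with $PX_j=0$, and interior regularity on unit balls shows that $W$ is bounded.
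\end{proof}

\subsection{Correction of the quadratic polynomials}

By \eqref{per-hom}, the right-hand side of the equation
\[
\Pp\zeta_{jk}=\Gp\nabla Y_j\cdot\nabla Y_k-\frac{\bp}{\bh}(\Gh)_{jk}
\]
has mean value zero. It is also bounded, so there is a periodic solution $\zeta_{jk}$ of class $C^1$. Let $B$ and $q$ be as in (ii), and let $\qp=q\circ Y+\zeta_{jk}\partial_{jk}q$. By \eqref{chain} for $\Pp$ and $Y$, we have $\Pp\qp=\frac{\bp}{\bh}\Ph q$. For $x\in2B$ and $y\in\R^d$ we have
\begin{equation}\label{qp}
|\qp(x)-q(x)|+|\nabla q(x)|\lesssim r^{-1},\qquad|\nabla\qp(y)-\Wp(y)\nabla q(x)|\lesssim r^{-2}\jp{x-y}.
\end{equation}
We define
\[
\tilde q=\qp+z,\qquad z=S_r\Big(\divg(G_0\nabla\qp)+\frac{b_0}{\bh}\Ph q\Big),
\]
so that
\[
P\tilde q-\frac b{\bh}\Ph q=-r^{-2}z .
\]
Let $x\in B$. By \eqref{qp} we have $|\nabla\qp(y)|\lesssim r^{-1}(1+|x-y|/r)$. Proposition \ref{prop-Green} and \eqref{Kato} then give $[z]_x\lesssim r^{-1}\mu(r)=\e(r)$. This bounds the first and third terms in \eqref{H2}.

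For the gradient we freeze $\xi=\nabla q(x)$ and write
\[
z-\xi_j\phi^r_j=S_r\Big(\divg\big(G_0(\nabla\qp-\Wp\xi)\big)+\frac{b_0}{\bh}\Ph q\Big).
\]
The factor $\jp{x-y}$ in \eqref{qp} is compensated by the factor $\jp{x-y}^{-1}$ in Proposition \ref{prop-Green}. Hence
\[
[\nabla z-(\nabla\phi^r)\xi]_x\lesssim r^{-2}\int k_r(x-y)\jp y^{-\rho}dy\lesssim r^{-1}\e(r).
\]
With \eqref{qp} and Lemma \ref{lem-W}, we get $[\nabla\tilde q-W\xi]_x\lesssim r^{-1}\e(r)$. On $B(x,1)$ we have $|\nabla q-\xi|\lesssim r^{-2}\leq r^{-1}\e(r)$. This proves \eqref{H2}, and Theorem \ref{th-per} follows.\qed

\section{Optimality of the estimates}\label{sec-opt}

\begin{proof}[Proof of Theorem \ref{th-opt}, {\rm(a)}]
The estimate \eqref{comparison} holds with the rate $1/r$ (for bounded times, this follows from Theorem \ref{th-general}). So we have \eqref{H1}, and $\divg(GW)=0$ by Lemma \ref{lem-X}. We can also assume that $\e$ is bounded and, after replacing it by $\sup_{s\geq r}\e(s)$, non-increasing. By Paragraph \ref{sec-nec}, \eqref{H2} then holds with $r\e(r)\to0$.

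We let $r\to\infty$ in \eqref{affine} and obtain $W=\Id$. Hence $\divg G=0$. Next we take $q=x_jx_k/(2r^2)$ on $B(0,r)$. In $L^2_\loc$ we have
\[
\nabla(r^2\tilde q)\to\nabla(x_jx_k/2),\qquad P(r^2\tilde q)\to-\frac b{\bh}(\Gh)_{jk}.
\]
Since $P(x_jx_k/2)=-G_{jk}$, this gives $G=\frac b{\bh}\Gh$. As $\divg G=0$, the function $b$ is constant, and $b=\bh$ by \eqref{H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-opt}, {\rm(b)}]
Let $a_0=a-1$ and $\mu(r)=r\e_\rho(r)$. We choose $\chi$ radial and non-increasing in $|x|$, and we take $U_0=(0,\chi)$. Then $\uh(t)=e^{t\Delta}\chi$. The function $k(t)=-\partial_1\uh(t)$ is odd in $x_1$ and has the sign of $x_1$, so $a_0k\geq0$. We set
\[
m(t)=\int\chi\,\partial_1u(t)\,dx,\qquad I(t)=\int_0^t\!\!\int\big(a_0u(s)+\partial_su(s)\big)k(t-s)\,dx\,ds .
\]
The Laplace transform of $u$ satisfies $\hat u=(\la-\Delta)^{-1}\chi-\la(\la-\Delta)^{-1}(a_0\hat u+\la\hat u)$. We pair this identity with $k(0)$. The first term on the right disappears by parity, so $\hat m=-\la\hat I$. In other words,
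\begin{equation}\label{mI}
\int_0^tm(s)\,ds=-I(t).
\end{equation}
We claim that for large $t$
\begin{equation}\label{I-size}
I(t)\simeq t^{-d/2}\mu(\sqrt t).
\end{equation}

From the expression of the heat kernel we have $|k(s,x)|\lesssim|x|\jp s^{-1-d/2}e^{-c|x|^2/\jp s}$. For large $s$ and $|x|\leq\sqrt s$ we also have $\partial_1k\gtrsim s^{-1-d/2}$, so $x_1k\gtrsim x_1^2s^{-1-d/2}$. Since $a_0k\geq0$ and $\uh\geq0$, we can keep only the region where $t-s\leq t/2$ and $|x|\leq\sqrt{t-s}$. For some fixed $s_0$ we get
\[
\int_0^t\!\!\int a_0\uh(s)k(t-s)\,dx\,ds\gtrsim t^{-\frac d2}\int_{s_0}^{t/2}s^{-\frac{1+\rho}2}ds\gtrsim t^{-\frac d2}\mu(\sqrt t).
\]
On the other hand, let $z$ satisfy $[z(s)]_x\leq\omega(s)g_{1+s}(x)$. Splitting the time integral at $t/2$, we find
\[
\int_0^t\!\!\int|a_0z(s)k(t-s)|\,dx\,ds\lesssim t^{-\frac d2}\Big(\mu(\sqrt t)\sup_{s\geq t/2}\omega(s)+\frac1t\int_0^t\omega(s)\jp s^{\frac{1-\rho}2}ds\Big).
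\]
For $z=\uh$ the function $\omega$ is bounded, and this is $O(t^{-d/2}\mu(\sqrt t))$. For $z=u-\uh$ we have $\omega(s)\to0$ by Theorem \ref{th-per}, and this is $o(t^{-d/2}\mu(\sqrt t))$. Finally, by Theorem \ref{th-general}, the contribution of $\partial_su$ to $I(t)$ is bounded by
\[
Ct^{-\frac d2}\int_0^t\jp s^{-1}\jp{t-s}^{-\frac12}ds=o(t^{-\frac d2}).
\]
This proves \eqref{I-size}.

In particular $I(t)\to0$, so \eqref{mI} gives $I(t)=\int_t^\infty m(s)ds$. If we had $m(s)=o(s^{-1-d/2}\mu(\sqrt s))$, we would get $I(t)=o(t^{-d/2}\mu(\sqrt t))$, which contradicts \eqref{I-size}. Since $|m(t)|\lesssim\nr{\nabla u(t)}_{L^2(B(0,1))}$, the proof is finished.
\end{proof}

\begin{remark}\label{rem-JR}
The exponent $\rho/2$ already appears without weights. Let $\rho\in(0,1)$, $G=\Id$, $w=1$ and $a=1+\jp x^{-\rho}$. Let $\upp$ be the wave with the same data for $a=1$. We claim that an estimate $\nr{u(t)-\upp(t)}_{L^2}\lesssim t^{-\eta/2}\nr{U_0}_\HH$ forces $\eta\leq\rho$.

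The data $(0,a)$ and $(1,0)$ have the same $f_0$. So for $U_0=(0,a)$, Theorem \ref{th-general} and a truncation give $[u(t)-1]_x\lesssim t^{-1}$. The same theorem for $a=1$ gives $[\upp(t)-e^{t\Delta}a]_x\lesssim t^{-1}$. Hence $\nr{u-\upp}_{L^2(B(0,\sqrt t))}\gtrsim t^{d/4-\rho/2}$ for large $t$. By the Gaussian bounds, this remains true if $U_0$ is cut off outside $B(0,t^{1/2+\delta})$, for any $\delta>0$. The new data have norm $O(t^{d/4+\delta d/2})$, and the claim follows.

Thus the condition \eqref{JR-range}, as it is stated in the first arXiv version of \cite{JR}, has to be supplemented by $\eta\leq\rho_a$ when $\rho_a<1$ and $s_1=s_2=0$. We have not used that theorem.
\end{remark}

\begin{remark}\label{rem-gradient}
We adapt the classical example of Meyers \cite{Mey} to show that the gradient bound of Theorem \ref{th-general} cannot be localized. Let $d\geq2$ and $\alpha\in(0,1)$. We choose a smooth $\nu:\R_+\to[\alpha,1]$, equal to $1$ near $0$ and to $\alpha$ near infinity, with $|r\nu'(r)|\leq\alpha^2/2$. Let $G(x)$ have the eigenvalue $1$ in the radial direction and the eigenvalue $(r\nu'+\nu^2+(d-2)\nu)/(d-1)$ in the orthogonal directions, where $r=|x|$. Let $w=a=1$. If $\varphi>0$ solves $r\varphi'=\nu\varphi$, then $u(x)=\varphi(r)x_1/r$ is a stationary solution of \eqref{wave}. It satisfies $\nabla u(0)\neq0$ and $\Gc_tU_0(0)\lesssim t^{\alpha/2}$. So no estimate $[\nabla u(t)]_x\lesssim t^{-\beta}\Gc_tU_0(x)$ with $\beta>\alpha/2$ can hold in this medium.
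\end{remark}

\end{document}
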